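\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oB}{\overline{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Kps}{\mathrm{Kps}}
\DeclareMathOperator{\Aut}{Aut}
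\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the ampleness of the CM line bundle on K-moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xu and Zhuang that the CM line bundle is ample on each proper subspace of the K-moduli space whose points are reduced uniformly K-stable. Log Fano pairs are included.

The main point is that stability only needs to be applied to torus invariant anticanonical sections, for which it is a simple inequality on log discrepancies. From this inequality, on a single fiber, we obtain a positive lower bound for a Seshadri constant of the CM line bundle.
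\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero.

\subsection{Ampleness of CM line bundle}

Let $M^{\Kps}$ be the good moduli space of K-polystable Fano varieties of dimension $n$ and volume $v$. More generally, we allow log Fano pairs whose coefficients are multiples of a fixed rational number. The CM line bundle of \cite{Tia97} descends to a $\bQ$-line bundle $\Lambda_{\CM}$ on $M^{\Kps}$. Its positivity was studied analytically in \cite{LWX18} for smoothable Fano varieties. The algebraic approach began with Codogni and Patakfalvi \cite{CP21}, who proved nefness, as well as bigness for maximally varying families of uniformly K-stable varieties. Posva \cite{Pos22} extended the latter to pairs. Xu and Zhuang then treated fibers with automorphism groups of positive dimension. The purpose of this paper is to give a simpler proof of their theorem.

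\begin{thm}[{\cite[Theorem 1.1 and \S 7.4]{XZ20}}]\label{t-main}
Let $M\subseteq M^{\Kps}$ be a proper algebraic subspace. If the pairs corresponding to the $k$-points of $M$ are reduced uniformly K-stable, then $\Lambda_{\CM}|_M$ is ample.
\end{thm}

It was later shown in \cite{LXZ22} that $M=M^{\Kps}$ satisfies the assumptions, so that $M^{\Kps}$ is projective. We do not use that result. A book account of Theorem \ref{t-main} is given in \cite[Chapter 9]{Xu25}. The recent extensions to weighted K-moduli \cite{Aps26} and to linear systems \cite{AH26} adapt the method of \cite{XZ20}.

\subsection{Invariant sections}

Let $(X,\Delta)$ be reduced uniformly K-stable, with maximal torus $T$. Our starting point is that for some $\eta>0$,
\begin{equation}\label{e-intro}
A(E)\ge (1-\eta)\,S(E)+\eta\,\frac{\ord_E(s)}{l}
\end{equation}
for all $T$-invariant divisors $E$ over $X$ and all nonzero $T$-\emph{invariant} sections $s$ of $-l(K_X+\Delta)$. This is a quick consequence of Li's valuative criterion \cite{Li22}. Unlike that criterion, it involves no choice of a twist depending on $E$. It can therefore be inserted directly into the argument with basis type divisors from \cite{CP21}.

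The outcome is the following estimate. For a family $f\colon (X,\Delta)\to C$ of log Fano pairs over a smooth projective curve, put $L=-(K_{X/C}+\Delta)$, and let $h(X)=-(L^{n+1})/((n+1)v)$ be the normalized CM degree.

\begin{thm}\label{t-curve}
Fix a reduced uniformly K-stable log Fano pair $(X_0,\Delta_0)$, a maximal torus $T\subseteq\Aut(X_0,\Delta_0)$ and $r\in\bN_+$. There is a constant $c_0$ with the following property.

Let $f\colon (X,\Delta)\to C$ be a family over a smooth projective curve with a fiberwise $T$-action, whose fiber over a point $0\in C$ is $(X_0,\Delta_0)$ with the given action. Suppose that $rL$ is Cartier and $f$-very ample, and let $P\in C\setminus\{0\}$. Then there are $\xi\in\Hom(\bG_m,T)$ and an integer $a\le c_0(h(X)+1)$ such that, on the twisted family $f_\xi\colon X_\xi\to C$, the bundle $f_{\xi*}\cO_{X_\xi}(rL_\xi)\otimes\cO_C(aP)$ is nef.
\end{thm}

The twisted family, introduced in \cite{XZ20}, is obtained by regluing $X$ around the fiber over $P$ (Definition \ref{d-twist}). It has the same fibers and the same CM degree as $X$.

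\subsection{Overview of proof}

The proof in \cite{XZ20} extends reduced uniform stability to arbitrary filtrations and makes its slope uniform in families. It then introduces the invariants $\beta_\delta$ of a filtration, and estimates them using Ding invariants and Duistermaat--Heckman measures. After showing that the resulting twist can be taken rational, it obtains a nef threshold. Bigness is deduced from \cite{BDPP13}, a version of the ampleness lemma of \cite{Kol90,KP17} for birational pullbacks, a product trick, and a perturbation of the boundary that uses the minimal model program.

We replace all of this by the following four steps.

\medskip
\noindent Step 1: By \eqref{e-intro} and Nadel vanishing, the slopes of the \emph{invariant part} of $f_*\cO_X(mL)$ are bounded above in terms of $h(X)$ (\S\ref{ss-upper}).

\medskip
\noindent Step 2: Weights and slopes of sections span a convex set. A separating hyperplane gives a twist after which the upper bound holds in all weights (\S\ref{s-twist}). We round this twist to a lattice point. The error is bounded, and a base change removes it at the end.

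\medskip
\noindent Step 3: The slopes are now bounded above and their average is known, so most of them are bounded below. A linear system of small codimension has mild singularities, and Nadel vanishing gives Theorem \ref{t-curve} (\S\ref{ss-lower}).

\medskip
\noindent Step 4: Using Chow forms, we bound the degree on $C$ of a rational function on the moduli space (\S\ref{s-chow}). Applied to local coordinates at one point, this bounds a Seshadri constant from below (\S\ref{s-final}). All the curves that matter pass through this point, so no uniformity of stability in families is needed.

\medskip
From K-stability theory we use the basic properties of the K-moduli stack, Li's criterion, and two estimates from \cite{BJ20}. These are also inputs to \cite{XZ20}. Apart from the definition of the moduli space of pairs, we rely on nothing proved in that paper. In particular its second main theorem, which characterizes stability by $\beta_\delta$, is neither used nor reproved.

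Several ideas are borrowed. Lifting basis type divisors by the Harder--Narasimhan filtration is due to \cite{CP21}, and Lemma \ref{l-nadel} is a special case of a result there. Twisted families, and the passage from the moduli space to equivariant families in \S\ref{ss-setup}, come from \cite{XZ20}. Step 3 is an elementary counterpart of the use of the alpha invariant in \cite[\S 4.3]{XZ20}. The convexity in Step 2 is related to the descriptions of the reduced $J$-norm in \cite{His16} and \cite[\S 7]{Yao19}. Proposition \ref{p-chow} is a variant, over a curve, of the frame bundle arguments in \cite{CH88,Kol90}.

\section{Preliminaries}

This section fixes notation and states the standard results that we use.

\subsection{Notation and conventions}

For singularities of pairs we refer to \cite{KM98}. A projective klt pair $(X,\Delta)$ is \emph{log Fano} if $-(K_X+\Delta)$ is ample. Our log Fano pairs have dimension $n\ge 1$ and volume $v$. Points are closed unless we say otherwise.

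A \emph{family} $f\colon (X,\Delta)\to B$ over a normal base is a flat projective morphism with an effective $\bQ$-divisor $\Delta$ containing no fiber, such that $L=-(K_{X/B}+\Delta)$ is $\bQ$-Cartier and all fibers are log Fano. We call $r\in\bN_+$ \emph{admissible} if $rL$ is Cartier and $f$-very ample. The letters $l,m$ always denote positive multiples of a chosen admissible $r$. By Kawamata--Viehweg vanishing, $\cR_m=f_*\cO_X(mL)$ is locally free and commutes with base change. Its rank is $d_m=vm^n/n!+O(m^{n-1})$.

For a torus $T$ we write $N=\Hom(\bG_m,T)$. A fiberwise action of $T$ on $(X,\Delta)$ lifts canonically to $rL$, and we always use this linearization. It gives decompositions $\cR_m=\bigoplus_{\alpha\in N^*}\cR_{m,\alpha}$.

A vector bundle on a smooth projective curve is nef if and only if it has no quotient bundle of negative degree. Sums, quotients, and symmetric and exterior powers of nef bundles are nef \cite[\S\S 6.2, 6.4]{Laz04}.

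\subsection{Basis type divisors}

Let $(X,\Delta)$ be log Fano and $R_m=H^0(X,mL)$. An \emph{$m$-basis type divisor} \cite{FO18} is a divisor $\frac{1}{md_m}\sum_i\divi(s_i)$, where $(s_i)$ is a basis of $R_m$. Let $\nu$ be a valuation with finite log discrepancy $A(\nu)=A_{X,\Delta}(\nu)$. We denote by $S_m(\nu)$ its largest value on an $m$-basis type divisor, and put $S(\nu)=\lim_m S_m(\nu)$. The maximum is attained by any basis compatible with the filtration that $\nu$ defines on $R_m$. For a divisor $E$ over $X$ we abbreviate $A(\ord_E)$ and $S(\ord_E)$ to $A(E)$ and $S(E)$. The pair is K-semistable if and only if $A(E)\ge S(E)$ for all $E$ (see \cite{BJ20}).

By \cite[Lemma 2.6]{BJ20},
\begin{equation}\label{e-TS}
\nu(s)\le (n+1)\,l\,S(\nu)\qquad\text{for } 0\ne s\in R_l.
\end{equation}
By \cite[Corollary 2.10]{BJ20}, for each $\epsilon>0$ there is $m_0$, independent of $\nu$, such that
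\begin{equation}\label{e-Sm}
S_m(\nu)\le(1+\epsilon)S(\nu)\qquad\text{for } m\ge m_0.
\end{equation}

\subsection{K-moduli}\label{ss-moduli}

Let $\cM$ be the stack of K-semistable Fano varieties, or log Fano pairs, with the chosen numerical invariants. See \cite[\S 2.6]{XZ20} for the definition and \cite{Xu25} for the theory. It is a quotient $[U/\mathrm{PGL}]$ with $U$ of finite type, and has a separated good moduli space $\cM\to M^{\Kps}$. Its closed points are the K-polystable pairs. Over a normal base its objects are families with K-semistable fibers, and a single $r$ is admissible for all of them. We use the following facts.

\begin{enumerate}
\item[(M1)] For a family over a smooth projective curve $C$, the pullback of $\Lambda_{\CM}$ to $C$ has degree $-(L^{n+1})$ \cite[\S 3]{CP21}.
\item[(M2)] Let $R$ be a DVR with fraction field $K$. Given $\Spec R\to M^{\Kps}$, every lift $\Spec K\to\cM$ extends over a DVR dominating $R$ in a finite extension of $K$ \cite[Theorem A.8]{AHLH23}.
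\item[(M3)] The stack $\cM$ is $\Theta$-reductive \cite{ABHX20}. That is, with $\Theta=[\bA^1/\bG_m]$, morphisms $\Spec R\to\cM$ and $\Theta_K\to\cM$ that agree on $\Spec K$ extend to a morphism $\Theta_R\to\cM$.
\item[(M4)] K-polystable pairs have reductive automorphism groups \cite[Theorem 1.3]{ABHX20}.
\end{enumerate}

\subsection{Families over curves}

\begin{notation}\label{n-curve}
Let $f\colon(X,\Delta)\to C$ be a family over a smooth projective curve, with a fiberwise action of a possibly trivial torus $T$, and let $r$ be admissible. Fix distinct points $0,P\in C$. A subscript $0$ denotes restriction to the fiber over $0$. Put
\[
F=f^*P,\qquad R_m=H^0(X_0,mL_0),\qquad h=h(X)=-\frac{(L^{n+1})}{(n+1)v}.
\]
A base change of degree $p$ multiplies $h$ by $p$. By Riemann--Roch,
\begin{equation}\label{e-RR}
\lim_{m\to\infty}\frac{\deg\cR_m}{md_m}=-h.
\end{equation}
\end{notation}

\begin{lem}\label{l-basis}
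For each $m$ there are integers $j_i$ and $T$-eigenvectors $s_i\in H^0(X,mL-j_iF)$, $1\le i\le d_m$, which restrict to a basis of $R_m$, such that
\[
\sigma_m:=\frac{1}{md_m}\sum_i j_i\longrightarrow -h\qquad (m\to\infty).
\]
\end{lem}

\begin{proof}
Let $g$ be the genus of $C$. Let $0=\cE_0\subset\cE_1\subset\cdots$ be the Harder--Narasimhan filtration of $\cR_{m,\alpha}$, and let $\mu_p$ be the slope of $\cE_p/\cE_{p-1}$. For $j=\lceil\mu_p\rceil-2g$, all Harder--Narasimhan slopes of $\cE_p(-jP)$ exceed $2g-1$, so this bundle is globally generated by Serre duality. Choose sections of it that give a basis of the fiber of $\cE_p/\cE_{p-1}$ at $0$. Doing this for all $p$ and $\alpha$, we get a basis of $R_m$ with $|\sum_i j_i-\deg\cR_m|\le(2g+1)d_m$. Now apply \eqref{e-RR}.
\end{proof}

The next lemma is the only semipositivity result we need (cf. \cite[\S 6]{CP21}). We include the standard proof by fiber products \cite{Vie83}.

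\begin{lem}\label{l-nadel}
Let $D$ be an effective $\bQ$-Cartier $\bQ$-divisor on $X$ not containing $X_0$, with $(X_0,\Delta_0+D_0)$ klt. If $H$ is Cartier and $H+L-D$ is ample, then $\cE=f_*\cO_X(H)$ is nef.
\end{lem}

\begin{proof}
Let $f'\colon X'\to C$ be the $p$-fold fiber product of $f$. It is flat with normal fibers, so $X'$ is normal. Let $H'$ and $\Gamma'$ be the sums of the pullbacks of $H$ and of $\Delta+D$ from the factors. Then $f'_*\cO(H')=\cE^{\otimes p}$, and $H'-K_{X'/C}-\Gamma'$ is ample. A product of klt pairs is klt, so the multiplier ideal $\cJ$ of $(X',\Gamma')$ is trivial near $X'_0$ by inversion of adjunction \cite[Theorem 5.50]{KM98}. Hence $f'_*(\cJ\otimes\cO(H'))\subseteq\cE^{\otimes p}$ has torsion cokernel.

Nadel vanishing \cite[Theorem 9.4.17]{Laz04} and the Leray spectral sequence give $H^1(C,f'_*(\cJ\otimes\cO(H'))\otimes\omega_C)=0$. Thus $H^1(C,\cE^{\otimes p}\otimes\omega_C)=0$, that is, $(\cE^*)^{\otimes p}$ has no nonzero section for any $p\ge1$. If $\cE$ had a quotient bundle $\cQ$ of negative degree, a high power of $\det\cQ^*$ would provide one.
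\end{proof}

\section{Reduced uniform K-stability}

In this section we work with a single log Fano pair $(X,\Delta)$ and prove \eqref{e-intro}.

\subsection{The valuative criterion}

Let $T\subseteq\Aut(X,\Delta)$ be a maximal torus. The pair is \emph{reduced uniformly K-stable} if the Futaki invariants of its $T$-equivariant test configurations are bounded below by a fixed positive multiple of their reduced $J$-norms \cite{His16,Li22}. This does not depend on $T$, and it implies K-semistability.

The group $N_\bR$ acts on $T$-invariant valuations by twisting, $\nu\mapsto\nu_\xi$. If $\nu$ is divisorial, then $A(\nu_\xi)$ is finite, and by \cite[Proposition 3.8]{Li22}
\begin{equation}\label{e-valtwist}
\nu_\xi(s)=\nu(s)+\la\alpha,\xi\ra+m\bigl(A(\nu_\xi)-A(\nu)\bigr)\qquad\text{for }0\ne s\in R_{m,\alpha}.
\end{equation}
Here $\nu_\xi$ may be the trivial valuation, for which $A=S=0$. We use stability only in the following form.

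\begin{thm}[{\cite[Theorem 1.3]{Li22}; see also \cite[Chapter 6]{Xu25}}]\label{t-li}
Let $(X,\Delta)$ be reduced uniformly K-stable, with maximal torus $T$.
\begin{enumerate}
\item The Futaki character of $T$ vanishes, i.e. $\frac{1}{md_m}\sum_\alpha(\dim R_{m,\alpha})\,\alpha\to0$ as $m\to\infty$.
\item There is $\delta>1$ such that each $T$-invariant divisorial valuation $\nu$ has a twist $\nu_\xi$, $\xi\in N_\bR$, with $A(\nu_\xi)\ge\delta S(\nu_\xi)$.
\end{enumerate}
\end{thm}

\subsection{An inequality without twists}

\begin{defn}
Let a torus $T$ act on $(X,\Delta)$. A \emph{weight zero divisor} is a divisor $G=\frac1l\divi(s)$ with $0\ne s\in R_{l,0}$. For a rational number $\eta\in[0,1)$, we say that $(*)_\eta$ holds if
\[
A(E)\ge(1-\eta)S(E)+\eta\ord_E(G)
\]
for all $T$-invariant divisors $E$ over $X$ and all weight zero divisors $G$.
\end{defn}

Every K-semistable pair satisfies $(*)_0$.

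\begin{prop}\label{p-star}
A reduced uniformly K-stable pair, with the action of a maximal torus, satisfies $(*)_\eta$ for some $\eta>0$.
\end{prop}

\begin{proof}
Choose a rational $\eta\in(0,1)$ with $1+n\eta\le\delta$. Let $\nu=\ord_E$, take $\xi$ as in Theorem \ref{t-li}(2), and put $\theta=A(\nu_\xi)-A(\nu)$. By \eqref{e-TS},
\begin{equation}\label{e-star}
(1-\eta)S(\nu_\xi)+\eta\,\nu_\xi(G)\le(1+n\eta)S(\nu_\xi)\le A(\nu_\xi).
\end{equation}
Since $G$ has weight zero, \eqref{e-valtwist} gives $\nu_\xi(G)=\nu(G)+\theta$. For a $T$-invariant valuation, $S_m$ is the maximum over bases of eigenvectors. Averaging \eqref{e-valtwist} over such bases and using Theorem \ref{t-li}(1), we get $S(\nu_\xi)=S(\nu)+\theta$. It remains to subtract $\theta$ from both ends of \eqref{e-star}.
\end{proof}

\begin{lem}\label{l-klt}
Assume $(*)_\eta$, and let $t\in(0,1)$ be rational. For $m\gg0$, the pair
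\[
\bigl(X,\Delta+t((1-\eta)D_m+\eta G)\bigr)
\]
is klt for each $T$-invariant $m$-basis type divisor $D_m$ and each weight zero divisor $G$.
\end{lem}

\begin{proof}
Choose $\epsilon>0$ with $t(1+\epsilon)<1$, and take $m\ge m_0$ as in \eqref{e-Sm}. For a $T$-invariant divisor $E$ over $X$,
\[
t\ord_E((1-\eta)D_m+\eta G)\le t(1+\epsilon)A(E)<A(E).
\]
Such divisors suffice to test the klt condition, because the pair has a $T$-equivariant log resolution and $T$ is connected.
\end{proof}

\section{Slopes of direct images}

In this section we apply Lemma \ref{l-nadel} twice, once for an upper bound on slopes and once for a lower bound. We keep Notation \ref{n-curve}.

\subsection{Upper bound in weight zero}\label{ss-upper}

\begin{prop}\label{p-upper}
Assume that $(X_0,\Delta_0)$ satisfies $(*)_\eta$. If $H^0(X,lL-jF)^T\ne0$, then
\[
\eta\,\frac jl-(1-\eta)h\le1.
\]
\end{prop}

\begin{proof}
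Let $s$ be a nonzero invariant section, vanishing to order $p\ge0$ along $X_0$. Then
\[
G=\tfrac1l\bigl(\divi(s)-pX_0+pF\bigr)\equiv L-\tfrac jlF
\]
is effective and restricts to a weight zero divisor on $X_0$. The sections of Lemma \ref{l-basis} give an effective divisor
\[
D_m=\frac1{md_m}\sum_i\divi(s_i)\equiv L-\sigma_mF,
\]
which restricts to a $T$-invariant $m$-basis type divisor on $X_0$. Put $\gamma_m=\eta j/l+(1-\eta)\sigma_m$.

If the assertion fails, there is a rational $\gamma>1$ with $\gamma_m\ge\gamma$ for $m\gg0$. As $L$ is $f$-ample, we can fix a rational $t<1$ close to $1$ such that $(1-t)L+(t\gamma-1)F$ is ample. Take $m\gg0$ and $D=t((1-\eta)D_m+\eta G)$. Then $(X_0,\Delta_0+D|_{X_0})$ is klt by Lemma \ref{l-klt}, and
\[
-F+L-D\equiv(1-t)L+(t\gamma_m-1)F
\]
is ample. Lemma \ref{l-nadel} says that $f_*\cO_X(-F)=\cO_C(-P)$ is nef, which is absurd.
\end{proof}

\begin{cor}[\cite{CP21}]\label{c-nef}
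If $(X_0,\Delta_0)$ is K-semistable, then $h\ge0$.
\end{cor}

\begin{proof}
Proposition \ref{p-upper} with $T$ trivial, $\eta=0$ and $j\ll0$ gives $h\ge-1$. Applying this after a base change of degree $p$, we get $ph\ge-1$ for arbitrarily large $p$.
\end{proof}

\subsection{From upper bounds to lower bounds}\label{ss-lower}

Put $q=(n+1)(r+1)+1$ and $\kappa=2q^n$.

\begin{prop}\label{p-lower}
Assume that $(X_0,\Delta_0)$ is K-semistable. Let $b>h$ be an integer such that $H^0(X,mL-jF)=0$ whenever $j>mb$. Then $\cR_r(aP)$ is nef for $a=(r+1)\kappa b+1$.
\end{prop}

\begin{proof}
Note that $b>0$ by Corollary \ref{c-nef}. Take $m=ql$ with $l\gg0$, and let $V\subseteq R_m$ be the image of $H^0(X,m(L+\kappa bF))$. In the notation of Lemma \ref{l-basis}, $V$ contains $s_i|_{X_0}$ whenever $j_i\ge-\kappa mb$. The numbers $mb-j_i$ are non-negative, and their average $m(b-\sigma_m)$ is at most $2mb$. So at most $2d_m/(\kappa+1)$ of them exceed $(\kappa+1)mb$. Since $d_{ql}/d_l\to q^n$, it follows that
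\begin{equation}\label{e-codim}
\dim(R_m/V)\le\frac{2d_m}{2q^n+1}<d_l.
\end{equation}

Let $E$ be any divisor over $X_0$. As $(m-l)L_0$ is base point free, there is $u\in R_{m-l}$ with $\ord_E(u)=0$. By \eqref{e-codim}, $V$ contains a nonzero element $us$ of $u\cdot R_l$. By \eqref{e-TS} and K-semistability,
\[
\frac{r+1}{m}\ord_E(us)\le\frac{(r+1)(n+1)}{q}S(E)<A(E).
\]
Thus the base ideal $\mathfrak b$ of $V$ satisfies $\frac{r+1}{m}\ord_E(\mathfrak b)<A(E)$ for all $E$. Moreover $\frac{r+1}{m}<1$. By Bertini's theorem on a log resolution of $(X_0,\Delta_0)$ and $\mathfrak b$, the pair $(X_0,\Delta_0+\frac{r+1}{m}D_0)$ is klt for a general $D\in|m(L+\kappa bF)|$.

Let $H=rL+aF$. For a small rational $\epsilon>0$, the divisor
\[
H+L-\frac{r+1-\epsilon}{m}D\equiv\epsilon L+(1+\epsilon\kappa b)F
\]
is ample. Hence $f_*\cO_X(H)=\cR_r(aP)$ is nef by Lemma \ref{l-nadel}.
\end{proof}

\section{Twisted families}\label{s-twist}

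In this section we connect the two bounds above and prove Theorem \ref{t-curve}. We keep Notation \ref{n-curve}.

\begin{defn}[{cf. \cite[\S 5]{XZ20}}]\label{d-twist}
Let $\xi\in N$. Choose a neighborhood $C'$ of $P$ and $z\in\cO(C')$ with divisor $P$. Then $\xi(z)$ is an automorphism of $(X,\Delta)$ over $C'\setminus\{P\}$, which multiplies $\cR_{m,\alpha}$ by $z^{\la\alpha,\xi\ra}$. Use it to glue the restrictions of $(X,\Delta)$ to $C\setminus\{P\}$ and to $C'$. The result is the \emph{twisted family} $f_\xi\colon(X_\xi,\Delta_\xi)\to C$. Writing $L_\xi=-(K_{X_\xi/C}+\Delta_\xi)$, we choose the direction of gluing so that
\begin{equation}\label{e-twist}
f_{\xi*}\cO(mL_\xi)=\bigoplus_\alpha\cR_{m,\alpha}(\la\alpha,\xi\ra P).
\end{equation}
\end{defn}

The two families are isomorphic locally over $C$, so $r$ remains admissible. If the Futaki character of $T$ on $(X_0,\Delta_0)$ vanishes, then \eqref{e-RR} and \eqref{e-twist} give
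\begin{equation}\label{e-h}
h(X_\xi)=h(X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-curve}]
Take $\eta>0$ from Proposition \ref{p-star}. We have $h\ge0$ by Corollary \ref{c-nef}. Put $b_0=(h+2)/\eta\in\bQ$ and
\[
\Sigma=\{(m,\alpha,j)\in r\bN_+\times N^*\times\bZ \mid H^0(X,mL-jF)_\alpha\ne0\}.
\]
This set is closed under addition, as $X$ is integral. Let $\Omega\subseteq N^*_\bR\times\bR$ be the convex hull of the points $(\alpha/m,j/m)$ with $(m,\alpha,j)\in\Sigma$. A rational point of $\Omega$ is a rational convex combination of such points, so it is itself of this form. By Proposition \ref{p-upper}, $(m,0,j)\in\Sigma$ implies $j/m<b_0$. Hence $(0,b_0)\notin\Omega$. By separation, there is a nonzero $(\zeta,u)\in N_\bR\times\bR$ with
\begin{equation}\label{e-sep}
\la\alpha,\zeta\ra+uj\le u\,mb_0\qquad\text{for all }(m,\alpha,j)\in\Sigma.
\end{equation}

We claim that $u>0$. If $\alpha$ is a weight of $R_m$, then $(m,\alpha,j)\in\Sigma$ for all $j\ll0$, so $u\ge0$. Suppose that $u=0$. Then $\zeta\ne0$, and $\la\alpha,\zeta\ra\le0$ for all weights of all $R_m$. The weights of $R_r$ span $N^*_\bR$, because $T$ acts faithfully on $X_0$ and $rL_0$ is very ample. So some eigenvector $s\in R_r$ has a weight $\alpha'$ with $\la\alpha',\zeta\ra<0$. Considering the subspace $s^pR_{pr}\subseteq R_{2pr}$, we get
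\[
\frac{1}{2pr\,d_{2pr}}\sum_\alpha\la\alpha,\zeta\ra\dim R_{2pr,\alpha}\le\frac{\la\alpha',\zeta\ra}{2r}\cdot\frac{d_{pr}}{d_{2pr}}.
\]
The right side has a negative limit as $p\to\infty$, contrary to Theorem \ref{t-li}(1). This proves the claim, and we rescale so that $u=1$.

Choose $\xi\in N$ such that $\xi-\zeta$ lies in a fixed bounded fundamental domain for $N$. Since $\bigoplus_mR_m$ is finitely generated, there is $c_1\ge0$, depending only on $(X_0,\Delta_0)$, $T$ and $r$, such that $\la\alpha,\xi-\zeta\ra\le c_1m$ for each weight $\alpha$ of $R_m$. If $H^0(X_\xi,mL_\xi-jF)_\alpha\ne0$, then $(m,\alpha,j-\la\alpha,\xi\ra)\in\Sigma$ by \eqref{e-twist}, and \eqref{e-sep} gives
\[
j\le mb_0+\la\alpha,\xi-\zeta\ra\le m(b_0+c_1).
\]
Also $b_0>h=h(X_\xi)$ by \eqref{e-h}. So Proposition \ref{p-lower} applies to $X_\xi$ with $b=\lceil b_0+c_1\rceil$. The resulting integer $a=(r+1)\kappa b+1$ is at most $c_0(h+1)$, where $c_0$ depends only on $n$, $r$, $\eta$ and $c_1$.
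\end{proof}

\section{Degrees of moduli functions}\label{s-chow}

In this section we show that nefness of $\cR_r(aP)$ limits how much the fibers can vary. In the situation of Notation \ref{n-curve}, fix an integer $a$ and put
\[
H=rL+aF,\qquad W=f_*\cO_X(H)=\cR_r(aP),\qquad w=d_r.
\]
Thus $X\subseteq\bP_C(W)$, and $r\Delta$ is an integral divisor.

\subsection{Intersection numbers}

\begin{lem}\label{l-height}
If $W$ is nef and $h\ge0$, then
\[
(H^{n+1})+(H^n\cdot r\Delta)\le\bigl(r(n+1)^2+1\bigr)r^nv\cdot a.
\]
\end{lem}

\begin{proof}
The divisor $H$ is nef, since $\cO_X(H)$ is a quotient of $f^*W$. On the smooth locus $X^\circ$ of $f$, relative very ampleness shows that $f^*W$ surjects onto the bundle of relative $1$-jets of $H$. Taking determinants gives a surjection
\[
f^*{\textstyle\bigwedge^{n+1}}W\longrightarrow\cO\bigl(K_{X/C}+(n+1)H\bigr)\qquad\text{on }X^\circ.
\]
The fibers are normal, so $X\setminus X^\circ$ has codimension at least two and general complete intersection curves avoid it. Hence $(K_{X/C}+(n+1)H)\cdot H'^n\ge0$ for every ample $\bQ$-divisor $H'$, and in the limit also for $H'=H$. Since $H+r\Delta=-rK_{X/C}+aF$, we get
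\[
(H^{n+1})+(H^n\cdot r\Delta)\le r(n+1)(H^{n+1})+r^nva.
\]
Finally, $(H^{n+1})=(n+1)r^nv(a-rh)\le(n+1)r^nva$.
\end{proof}

\subsection{Chow forms}

An effective cycle of dimension $e$ in $\bP^{w-1}$ is determined by its \emph{Chow form} (see \cite[\S I.3]{Kol96}). This is a multihomogeneous polynomial in $e+1$ linear forms, defined up to a scalar. For a subvariety, it vanishes when the linear forms have a common zero on that subvariety. It is extended multiplicatively to cycles, the empty cycle having Chow form $1$.

We need the relative version. Let $Z\subseteq X$ be a subvariety dominating $C$, whose fibers have dimension $e$ and degree $d_Z$. Let $\Pi\to C$ be the fiber product of $e+1$ copies of the bundle of lines in $W$, with hyperplane classes $\tau_0,\dots,\tau_e$. The incidence variety in $Z\times_C\Pi$ has class $\prod_i(H+\tau_i)$. Its pushforward to $\Pi$ is therefore an effective divisor of class $d_Z\sum_i\tau_i$ plus the pullback of $f_*(H^{e+1}\cdot Z)$. An equation of this divisor is a homogeneous polynomial map of bundles
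\begin{equation}\label{e-chow}
W^{\oplus(e+1)}\longrightarrow\mathcal A_Z,\qquad\text{where }\mathcal A_Z\text{ is a line bundle of degree }(H^{e+1}\cdot Z).
\end{equation}
Over a general point of $C$, it is the Chow form of the fiber of $Z$. Again we extend this multiplicatively to cycles.

The \emph{degree} of a rational function on $C$ is the degree of its divisor of poles. Constants have degree zero.

\begin{prop}\label{p-chow}
Let $f_B\colon(X_B,\Delta_B)\to B$ be a family over a smooth variety, with $r$ admissible. Let $\varphi\in\cO(B)$ take equal values at any two points with isomorphic fibers. Then there are a dense open set $B'\subseteq B$ and $d\in\bN_+$ with the following property.

Let $f\colon(X,\Delta)\to C$ be a family with $r$ admissible which, over a dense open set $C^\circ\subseteq C$, is the pullback of $f_B$ by a morphism $\gamma\colon C^\circ\to B'$. If $W=\cR_r(aP)$ is nef, then
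\[
\deg(\varphi\circ\gamma)\le d\bigl((H^{n+1})+(H^n\cdot r\Delta)\bigr).
\]
\end{prop}

\begin{proof}
Let $\mathrm{Fr}\to B$ be the bundle of bases of $f_{B*}\cO(rL)$. A point of $\mathrm{Fr}$ over $y$ embeds $X_y$ in $\bP^{w-1}$. Multiply the Chow forms of $X_y$ and $r\Delta_y$, written in separate sets of variables. After shrinking $B$, the coefficients of this product define a morphism $\ch$ from $\mathrm{Fr}$ to a projective space. The value of $\ch$ determines the embedded pair, so $\varphi$ is constant on the fibers of $\ch$. In characteristic zero, this implies that $\varphi$ is pulled back from a rational function on the closure of the image. Thus there are forms $Q_1,Q_2$ of the same degree $d>0$ with
\begin{equation}\label{e-Q}
Q_1(\ch)=\varphi\cdot Q_2(\ch)\quad\text{on }\mathrm{Fr},\qquad Q_2(\ch)\not\equiv0.
\end{equation}
Let $B'$ be the image of the open set $\{Q_2(\ch)\ne0\}$.

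Now let $f$ be as in the statement, and put $\mathcal A=\mathcal A_X\otimes\mathcal A_{r\Delta}$. For $(u_1,\dots,u_w)\in W^{\oplus w}$, evaluate the maps \eqref{e-chow} for $X$ and $r\Delta$ on linear combinations of the $u_i$ with indeterminate coefficients, and multiply the results. The coefficients of the resulting polynomial are polynomial maps $W^{\oplus w}\to\mathcal A$, homogeneous of one common degree and defined over all of $C$. At a basis of the fiber of $W$ over a general point of $C$, they are homogeneous coordinates of the corresponding value of $\ch$. Substituting them in $Q_1$ and $Q_2$ and polarizing, we get $\cO_C$-linear maps
\[
\widetilde Q_1,\widetilde Q_2\colon\Sym^p(W^{\oplus w})\longrightarrow\mathcal A^{\otimes d}
\]
for some $p$. By \eqref{e-Q} and the choice of $B'$, we have $\widetilde Q_1=(\varphi\circ\gamma)\widetilde Q_2$ and $\widetilde Q_2\ne0$.

Since $\widetilde Q_1$ is regular, $\widetilde Q_2$ takes values in $\mathcal A^{\otimes d}(-D_\infty)$, where $D_\infty$ is the divisor of poles of $\varphi\circ\gamma$. Its source is nef, so $d\deg\mathcal A-\deg D_\infty\ge0$. By \eqref{e-chow}, this is the assertion.
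\end{proof}

\section{Ampleness of CM line bundle}\label{s-final}

In this section we deduce Theorem \ref{t-main}. Fix $r$ admissible for all families in $\cM$.

\subsection{General setup}\label{ss-setup}

Since $M^{\Kps}$ need not carry a family, we first produce enough equivariant families, along the lines of \cite[\S 7.4]{XZ20}.

\begin{lem}\label{l-generic}
Let $Z\subseteq M^{\Kps}$ be a proper integral subspace of dimension $e$. There are a smooth projective variety $\oB$, a generically finite surjection $\pi\colon\oB\to Z$ and a dense open set $B\subseteq\oB$ such that:
\begin{enumerate}
\item $\pi|_B$ is induced by a family $f_B$ with K-polystable fibers;
\item a torus $T$ acts fiberwise on $f_B$, and is a maximal torus of the automorphism group of each fiber;
\item there are $\varphi_1,\dots,\varphi_e\in\cO(B)$, pulled back from an open subset of $Z$, which define an \'etale morphism $B\to\bA^e$.
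\end{enumerate}
\end{lem}

\begin{proof}
Write $\cM=[U/\mathrm{PGL}]$. Each fiber of $U\to M^{\Kps}$ contains a unique closed orbit. It lies in the closure of all the other orbits of the fiber, so it is the one of least dimension. By Chevalley's theorem, these orbits form a constructible set. This set maps onto $M^{\Kps}$, so it contains a locally closed subvariety $B$ that is dominant and generically finite over $Z$. This gives (1).

The automorphism group scheme of $f_B$ is of finite type. Its closed fibers are reductive by (M4), hence so is its geometric generic fiber. Take a maximal torus of the latter. After a generically finite base change and shrinking $B$, it spreads out to a closed subgroup $T\times B$. Its centralizer has dimension $\dim T$ at the generic point, and therefore over a dense open set. This gives (2).

For (3), pull back a transcendence basis of $k(Z)$ and shrink $B$. Chow's lemma and resolution of singularities then provide $\oB$, after shrinking $B$ once more.
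\end{proof}

\begin{lem}\label{l-extend}
Let $C\to M^{\Kps}$ be a morphism from a smooth projective curve. Suppose that over a dense open set it is induced by a family with a fiberwise $T$-action. Then, after a finite cover of $C$, this family extends together with its $T$-action to a family in $\cM(C)$ inducing the given morphism.
\end{lem}

\begin{proof}
Apply (M2) at the finitely many missing points, and pass to a Galois cover containing the resulting field extensions. We may then assume that the family extends, possibly without the action.

Let $R$ be the local ring of a missing point and $K=k(C)$. Choose $\rho\in N$ taking distinct values on the distinct weights of $H^0(X_K,rL)$. It defines a morphism $\Theta_K\to B\bG_{m,K}\to\cM$. Combine this with the family over $R$, extend to $\Theta_R$ by (M3), and restrict to $B\bG_{m,R}\subseteq\Theta_R$. We obtain a possibly different extension $(X_R,\Delta_R)$ of $(X_K,\Delta_K)$, on which $\rho$ acts.

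The module $H^0(X_R,rL)$ is the sum of its $\rho$-weight spaces. By the choice of $\rho$, each of them lies in a single $T$-weight space of $H^0(X_K,rL)$. So $T$ acts on $\bP(H^0(X_R,rL))$. It preserves $X_R$ and $\Delta_R$, since they are the closures of their generic fibers. Now glue these extensions to the given family. The induced morphism to $M^{\Kps}$ is the given one because $M^{\Kps}$ is separated.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t-main}]
By the Nakai--Moishezon criterion for proper algebraic spaces \cite[Theorem 3.11]{Kol90}, it suffices to show that $(\Lambda_{\CM}^e\cdot Z)>0$ for each integral closed subspace $Z\subseteq M$ of dimension $e>0$. Apply Lemma \ref{l-generic} and put $\Lambda=\pi^*\Lambda_{\CM}$. We must prove that $(\Lambda^e)>0$.

First, $\Lambda$ is nef. Indeed, the generic point of any curve in $\oB$ lifts to $\cM$ after a finite cover. So the curve has non-negative degree by Lemma \ref{l-extend} with $T$ trivial, (M1) and Corollary \ref{c-nef}.

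Each $\varphi_i$ satisfies the assumption of Proposition \ref{p-chow}. Shrink $B$ so that $B'=B$ for all of them, and fix a point $y\in B$. The fiber of $f_B$ over $y$ is the K-polystable pair corresponding to $\pi(y)\in M$. It is therefore reduced uniformly K-stable, with maximal torus $T$. Let $c_0$ be its constant from Theorem \ref{t-curve}.

Let $\Gamma\subseteq\oB$ be an integral curve through $y$, with normalization $\Gamma'$. The functions $\varphi_i-\varphi_i(y)$ generate the maximal ideal of $y$, and at least one of them is nonconstant on $\Gamma$. Hence
\begin{equation}\label{e-mult}
\mult_y\Gamma=\sum_{x\in\Gamma',\ x\mapsto y}\ \min_i\ord_x\bigl(\varphi_i-\varphi_i(y)\bigr)\le\sum_i\deg(\varphi_i|_{\Gamma'}).
\end{equation}
By Lemma \ref{l-extend}, there are covers $C\to\Gamma'$ of arbitrarily large degree $p$ over which the pullback of $f_B$ extends to a family $(X,\Delta)\to C$ with a fiberwise $T$-action. By (M1),
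\[
h(X)=\frac{p\,(\Lambda\cdot\Gamma)}{(n+1)v}.
\]
Choose $0\in C$ over $y$, and take $\xi$ and $a\le c_0(h(X)+1)$ from Theorem \ref{t-curve}. The twisted family is still the pullback of $f_B$ over a dense open set, and $h(X_\xi)=h(X)\ge0$ by \eqref{e-h}. Proposition \ref{p-chow} and Lemma \ref{l-height}, applied to $X_\xi$, give
\[
p\sum_i\deg(\varphi_i|_{\Gamma'})=\sum_i\deg(\varphi_i|_C)\le c_2\left(\frac{p\,(\Lambda\cdot\Gamma)}{(n+1)v}+1\right),
\]
where $c_2>0$ is independent of $\Gamma$ and $C$. Divide by $p$ and let $p\to\infty$. With \eqref{e-mult} and $\epsilon=(n+1)v/c_2$, we obtain
\[
(\Lambda\cdot\Gamma)\ge\epsilon\mult_y\Gamma\qquad\text{for every integral curve }\Gamma\ni y.
\]

Let $\mu$ be the blowup of $\oB$ at $y$, with exceptional divisor $E$. The last inequality and the nefness of $\Lambda$ show that $\mu^*\Lambda-\epsilon E$ is nef. Therefore
\[
(\Lambda^e)-\epsilon^e=\bigl((\mu^*\Lambda-\epsilon E)^e\bigr)\ge0,
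\]
and $(\Lambda^e)>0$.
\end{proof}

\end{document}
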